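# Counts of real curves in $E\times\mathbb P^1$ and Feynman integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count, without signs, the real curves of genus $g$ and bidegree $(d,d_2)$ in $E\times\mathbb P^1$ through a configuration of real points. This number depends on the configuration, and correspondence theorems compute it only near a tropical limit. We prove that for any fixed, very general configuration the tropical count becomes correct as $d\to\infty$. Up to an error of lower order, the number of real curves is a coefficient of a sum of Feynman integrals over pearl chains. It has order $d^{2d_2+2g-3}$, apart from one explicit case in which no real curve exists. We also prove an upper bound with almost the same exponent that is uniform in the points. In particular, only a vanishing proportion of the complex curves can be real.

## 1. Introduction

### 1.1. Real curves in $E\times\mathbb P^1$ and Feynman integrals

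Let $E$ be an elliptic curve. Fix $g\ge1$ and $d_2\ge2$, and put
$$n=2d_2+g-1,\qquad m=2(d_2+g-1)=n+g-1.$$
Let $N(d)$ be the number of irreducible curves in $E\times\mathbb P^1$ of geometric genus $g$, of degree $d$ over $E$ and $d_2$ over $\mathbb P^1$, through $n$ general points. Böhm, Goldner and Markwig [BGM] studied this problem tropically, following Dijkgraaf's mirror theorem for elliptic curves [Dij]. They wrote the generating series of the tropical count as a sum of Feynman integrals over graphs called *pearl chains*, and proved its quasimodularity as a way to control the asymptotics in $d$.

Suppose now that $E$ and the points are real, and let $R(d)$ be the number of these curves that are real. Our main result (Theorem 4.3) is that, for any fixed very general configuration and every $\varepsilon>0$,
$$R(d)=\operatorname{Coef}_{[q^d]}\sum_{\mathcal P}I^{\mathbb R}_{\mathcal P}(q)+O\big(d^{\,m-3/2+\varepsilon}\big).\tag{1.1}$$
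The sum runs over pearl chains, and $I^{\mathbb R}_{\mathcal P}$ is a Feynman integral with real propagators (Definition 4.1). Neither $E$ nor the points have to be close to a tropical limit.

Together with the estimates in its proof, Equation (1.1) has the following consequences.

- $R(d)$ has order exactly $d^{m-1}$, with one exception in which it vanishes identically (Corollary 5.2).
- If $E(\mathbb R)$ has two components, the leading term is an explicit sum over flows on pearl chains. It depends only on the order of the $\mathbb P^1$-coordinates of the points and on the components that contain the points (Corollary 5.1).
- However the points are chosen, at most a proportion $O(d^{-g+\varepsilon})$ of the complex curves is real (Corollary 5.4).

### 1.2. Real and tropical curve counts

Fulton asked how many solutions of an enumerative problem can be real [Ful, p. 55]; see [Sot] for a survey. For curve counts, two kinds of answer are available.

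Welschinger invariants [Wel] give lower bounds that hold for all configurations. On toric del Pezzo surfaces they show that the numbers of real and complex rational curves are logarithmically equivalent [IKS2]. In positive genus the analogous signed count is in general not invariant [IKS1], although relative invariants exist in genus one and two [IS].

Correspondence theorems give the exact number of real curves, but only for configurations near a tropical limit [Mik, BM, AB]. Their counterparts for covers of the line are the formulas of [MR] and the lower bounds of [Rau]. Tropical curve counts on ruled surfaces over $E$ were developed further by Blomme [Blo].

We know of no earlier asymptotic formula for the unsigned number of real curves through a fixed configuration in arbitrary position. In our situation the large degree takes over the role of the tropical limit: almost all real curves turn out to be small smoothings of nodal curves whose dual graphs are pearl chains.

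### 1.3. Overview of the method

As in the count of torus covers by Eskin and Okounkov [EO], we describe a map to $E$ by the integer periods of the pulled-back differential. By o-minimality, each period vector belongs to a bounded number of solutions. This step is in the spirit of Khovanskii's fewnomial bounds [Kho] and rests on a theorem of Peterzil and Starchenko [PS].

For a real curve, each marked point after the first then contributes $O(d)$ choices. This drops to $O(\sqrt d)$ for a point that stays at bounded distance from another one. The main contribution therefore comes from degenerations that separate all the marked points. A genus count shows that these degenerations are pearl chains, and near them we solve the period equations directly.

The local real multiplicities that appear are the familiar ones from [Mik]. The passage from tropical covers to Feynman integrals is that of [BBBM, BGM].

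### 1.4. Limitations

The numbers $g$ and $d_2$ are fixed throughout, so our results say nothing about plane curves of growing degree. We do not treat pairs of complex conjugate points. The constants in the error terms come from compactness and o-minimality, and we have not made them explicit.

### 1.5. Organization of this paper

Section 2 proves the upper bounds. Section 3 introduces real multiplicities of pearl chains and describes the algebraic curves near a pearl chain. Section 4 proves Equation (1.1). The consequences are derived in Section 5.

## 2. Real curves in $E\times\mathbb P^1$ and their periods

We write $A\lesssim B$ for $A\le CB$. In this section $C$ depends only on $g$, $d_2$ and $\varepsilon$, unless stated otherwise. For a holomorphic form $\omega$ we put $\|\omega\|^2=\frac i2\int\omega\wedge\bar\omega$.

### 2.1. The counting problem

A real elliptic curve with a real point can be written as $E=\mathbb C^*/\lambda^{\mathbb Z}$, with $\lambda$ real and $0<|\lambda|<1$. Its real locus $\mathbb R^*/\lambda^{\mathbb Z}$ has two components if $\lambda>0$ and one if $\lambda<0$. Fix real points $(p_i,y_i)\in E\times\mathbb P^1$ for $i=1,\dots,n$.

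**Definition 2.1.** A *solution* of degree $d$ is an isomorphism class of tuples $(C,x_1,\dots,x_n,\pi,f)$, where

- $C$ is a smooth connected curve of genus $g$;
- $\pi:C\to E$ has degree $d$ and $f:C\to\mathbb P^1$ has degree $d_2$;
- $\pi(x_i)=p_i$ and $f(x_i)=y_i$ for all $i$.

A solution is *real* if $C$ has an antiholomorphic involution that fixes the $x_i$ and is compatible with $\pi$ and $f$.

Reduced irreducible curves in $E\times\mathbb P^1$ of geometric genus $g'$ and degree $d_2'\ge1$ over $\mathbb P^1$ move in families of dimension at most $2d_2'+g'-1$ (see e.g. [Blo, Section 2.2]). The image of a non-birational map has $d_2'<d_2$ and $g'\le g$.

Hence, on a dense Zariski open set of configurations, the number of solutions is finite and constant, every solution is birational onto its image, and the given points are smooth points of that image. We call these configurations *$d$-general*. We also require that the $y_i$ are distinct and that $p_i\ne\pm p_j$ in $E$ for $i\neq j$.

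For a $d$-general configuration, $N(d)$ is the number of solutions and $R(d)$ is the number of real solutions. A configuration is *very general* if it is $d$-general for all $d$. This excludes only a set of measure zero.

### 2.2. Period matrices of real curves

Let $\mathcal D$ be the set of matrices $\Omega=\frac12H+iY$, where $H$ is symmetric with entries in $\{0,1\}$ and $Y$ is positive definite and Minkowski reduced.

Every real curve has a symplectic homology basis whose normalized forms are real and whose period matrix lies in $\mathcal D$ (see [GH]). To obtain it, take the $A$-cycles to be a basis of the invariant part of $H_1$. Then $\operatorname{Re}\Omega$ is half-integral. Reduce $Y$ by $GL_g(\mathbb Z)$ and reduce $H$ modulo $2$.

The Jacobian is then $\mathbb C^g/(\mathbb Z^g+\Omega\mathbb Z^g)$, with real structure $z\mapsto\bar z$. We write its points as $\beta'+\Omega\beta''$ with $(\beta',\beta'')\in[0,1)^{2g}$. Real points have $\beta''\in\{0,\frac12\}^g$.

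A reduced matrix has the form $Y=U^TDU$. Here $U$ is upper triangular and unipotent with bounded entries, and $D=\operatorname{diag}(\delta_j)$ with $\delta_j\lesssim\delta_{j+1}$. It follows that $Y$ and $D$ are comparable as quadratic forms, and that
$$|Y_{ij}|\lesssim\delta_j,\qquad |(Y^{-1})_{ij}|\lesssim\delta_j^{-1}.\tag{2.1}$$

*Definable* means definable in the o-minimal structure $\mathbb R_{\mathrm{an},\exp}$ [DM]. We use two known results.

**(O1)** In a definable family of sets, the countable members are finite and have uniformly bounded cardinality [vdD].

**(O2)** Let $\mathcal A$ be the universal principally polarized abelian variety with a sufficiently fine level structure, and let $\mathfrak F_g$ be Siegel's fundamental domain. The uniformization $(\Omega,\beta',\beta'')\mapsto[\beta'+\Omega\beta'']\in\mathcal A$ is definable on $\mathfrak F_g\times[0,1)^{2g}$ [PS].

**Lemma 2.2.** *The uniformization is definable on $\mathcal D\times[0,1)^{2g}$.*

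*Proof.* By (O2), it suffices to cover $\mathcal D$ by finitely many $Sp_{2g}(\mathbb Z)$-translates of $\mathfrak F_g$. We argue as in [Orr].

The point $iY$ is the image of $i\cdot\mathrm{Id}$ under $\operatorname{diag}(U^T,U^{-1})\cdot\operatorname{diag}(D^{1/2},D^{-1/2})$. After a bounded change, the second factor is regular and has increasing $\delta_j$. It then lies in a Weyl chamber of $Sp_{2g}$ whose positive roots include those occurring in the first factor. So the points $iY$ lie in finitely many Siegel sets.

Translation by $\frac12H$ belongs to $Sp_{2g}(\mathbb Q)$. By the Siegel property [Bor, §15], a rational translate of a Siegel set meets only finitely many integral translates of $\mathfrak F_g$. ∎

### 2.3. Upper bounds

**Definition 2.3.** Let $K\ge1$. A pointed curve is *$K$-close* if two different marked points are joined by a path $\gamma$ with $|\int_\gamma\omega|\le K\|\omega\|$ for all holomorphic forms $\omega$.

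**Theorem 2.4.** *For every real $E$ and every $d$-general real configuration:*

1. *$R(d)\lesssim d^{\,m-1+\varepsilon}$.*
2. *The number of $K$-close real solutions is $\lesssim Kd^{\,m-3/2+\varepsilon}$, where the constant may also depend on $E$.*

*Proof.* In this proof we use an additive coordinate with origin $p_1$. Thus $E=\mathbb C/(\mathbb Z+\tau\mathbb Z)$, with $\tau=\frac\chi2+i\upsilon$, $\chi\in\{0,1\}$, and real structure $z\mapsto\bar z$. Write $p_i=p_i'+\tau p_i''$ with $0\le p_i',p_i''<1$.

*Step 1: the datum of a real solution.* Choose a period matrix in $\mathcal D$, and let $(\beta_i',\beta_i'')$ be the coordinates of $x_i-x_1$. The map $\pi$ induces a real homomorphism $z\mapsto u\cdot z$ from the Jacobian to $E$. Hence $u\in\mathbb Z^g$, and $\Omega u=r+\tau v$ with $r,v\in\mathbb Z^g$. Taking real and imaginary parts gives $r=\frac12(Hu-\chi v)$ and
$$Yu=\upsilon v.\tag{2.2}$$
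Comparing areas gives $u^TYu=\upsilon d$, that is, $u\cdot v=d$. The point conditions say that $v\cdot\beta_i''-p_i''\in\mathbb Z$ and
$$u\cdot\beta_i'+r\cdot\beta_i''=p_i'+\kappa_i,\qquad\kappa_i\in\mathbb Z,\tag{2.3}$$
where $\kappa_1=0$. We call $(H,(\beta_i''),u,v,(\kappa_i))$ the datum of the solution.

*Step 2: each datum belongs to boundedly many real solutions.* Let $B$ be the complex variety of tuples $(C,x_1,\dots,x_n,f)$ with level structure. The points $x_i-x_1$ define an algebraic map $B\to\mathcal A^n$.

For a given datum, let $Z$ be the set of triples $(b,Y,(\beta_i'))$ such that

- $f(x_i)=y_i$ for all $i$;
- $(\frac12H+iY,\beta_i',\beta_i'')_i$ uniformizes the image of $b$ in $\mathcal A^n$, with $Y$ reduced and $\beta_i'\in[0,1)^g$;
- (2.2) and (2.3) hold.

Regard the datum, $\tau$ and the points as real parameters. By Lemma 2.2, the sets $Z$ form a single definable family.

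Suppose that the datum comes from a real solution. Then every point of $Z$ determines a solution of degree $d$, and every real solution with this datum arises in this way. There are finitely many solutions, and each comes from countably many points of $Z$. So $Z$ is countable, and (O1) gives $|Z|\lesssim1$.

*Step 3: the number of data.* Put $\vartheta_j=\delta_j/\upsilon$. From $u^TYu=\upsilon d$ and $v^TY^{-1}v=d/\upsilon$ we obtain
$$\vartheta_ju_j^2\lesssim d,\qquad v_j^2/\vartheta_j\lesssim d,\tag{2.4}$$
and hence $|u_jv_j|\lesssim d$. Since $u$ and $v$ are integral, (2.1) and (2.2) give
$$|v_i|\lesssim\sum_j\vartheta_j|u_j|\le\sum_j\vartheta_ju_j^2\lesssim d,\qquad |u_i|\lesssim\sum_j\frac{|v_j|}{\vartheta_j}\le\sum_j\frac{v_j^2}{\vartheta_j}\lesssim d.$$
So there are $\lesssim d\log 2d$ choices for each pair $(u_j,v_j)$.

Some product $u_jv_j$ is nonzero, and it is determined by the other pairs through $u\cdot v=d$. The divisor bound leaves $\lesssim d^{\varepsilon}$ choices for that pair. Altogether there are $\lesssim d^{\,g-1+\varepsilon}$ choices for $(u,v)$.

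By (2.3), each of $\kappa_2,\dots,\kappa_n$ takes $\lesssim d$ values. There are boundedly many choices for $H$ and the $\beta_i''$. This proves (1).

*Step 4: close solutions.* Suppose that $\gamma$ joins $x_l$ to $x_i$ as in Definition 2.3. Let $z\in\mathbb C^g$ be the vector of integrals of the normalized forms along $\gamma$. Then $|z_j|\le K\sqrt{Y_{jj}}\lesssim K\sqrt{\delta_j}$. Moreover,
$$\operatorname{Re}z\in\beta_i'-\beta_l'+\tfrac14\mathbb Z^g.$$
So there is a vector $\mu\in\frac14\mathbb Z^g\cap[-1,1]^g$ such that the $j$-th entry of $\beta_i'-\beta_l'-\mu$ is $O(K\sqrt{\delta_j})$. By (2.4),
$$|u\cdot(\beta_i'-\beta_l'-\mu)|\lesssim K\sqrt{\upsilon d}.$$
There are boundedly many $\mu$. Once $H$, the $\beta_i''$, $u$ and $v$ are fixed, (2.3) therefore leaves only $O(K\sqrt d)$ values for $\kappa_i-\kappa_l$. This replaces one factor $d$ in Step 3 by $K\sqrt d$ and proves (2). ∎

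## 3. Pearl chains

From now on, constants may also depend on $E$ and on the $y_i$. We choose the coordinate on $\mathbb P^1$ so that all $y_i$ are finite. We represent the $p_i$ by real numbers, numbered so that
$$1\ge|p_1|>\dots>|p_n|>|\lambda|.$$

### 3.1. Curled pearl chains and their real multiplicities

The next two definitions are those of [BGM], with the vertices labeled by the points.

**Definition 3.1.** A *pearl chain* $\mathcal P$ is a connected graph on $\{1,\dots,n\}$ with $d_2$ white and $d_2+g-1$ black vertices. Each black vertex is joined to two different white vertices, and there are no other edges. Thus $\mathcal P$ has $m$ edges and genus $g$.

An edge $h$ has a white end $i(h)$ and a black end $j(h)$. We put $\rho_h=p_{j(h)}/p_{i(h)}$. A *flow* assigns a number to each edge so that the sum at every vertex is zero.

**Definition 3.2.** A *curled pearl chain* of degree $d$ is a triple $(\mathcal P,w,k)$, where $w$ is a nowhere zero integer flow and $k\in\mathbb Z^m$, such that
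$$w_h\log|\rho_h\lambda^{k_h}|<0\ \text{ for all }h,\qquad\sum_hw_hk_h=d.$$

Give the edge $h$ the length $-w_h^{-1}\log|\rho_h\lambda^{k_h}|$ and the slope $-w_h$. This defines a tropical cover of degree $d$ of the circle $\mathbb R/\mathbb Z\log|\lambda|$, which sends the vertex $i$ to $\log|p_i|$. In particular $|w_h|\le d$ and $0\le w_hk_h\le d$.

**Definition 3.3.** For an edge $h$, let $\nu_h$ be the number of edges $h'$ of odd weight with $i(h')=i(h)$ for which $y_{j(h')}$ lies strictly between $y_{i(h)}$ and $y_{j(h)}$. The *real multiplicity* of a curled pearl chain is
$$\operatorname{mult}_{\mathbb R}=\prod_{w_h\text{ even}}\Big(1+(-1)^{\nu_h}\operatorname{sgn}(\rho_h\lambda^{k_h})\Big).$$
Let $R^{\mathrm{pearl}}(d)$ be the sum of the real multiplicities of all curled pearl chains of degree $d$.

### 3.2. Smoothing a pearl chain

Fix disjoint closed discs $D_i$ centered at the $y_i$.

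**Construction 3.4.** Let $\mathcal P$ be a pearl chain, and let $t=(t_h)$ lie in a small polydisc $\Delta\subset\mathbb C^m$ centered at $0$. Take one copy of $\mathbb P^1$ for each white vertex $i$, and call it the sheet $i$. Let $x_i$ be the point $y_i$ on this sheet.

For a black vertex $j$ with edges $h,h'$, remove the interior of $D_j$ from the sheets $i(h)$ and $i(h')$. Insert the double cover of $D_j$ given by
$$\xi_h\xi_{h'}=t_ht_{h'},\qquad y=y_j+\xi_h+\xi_{h'}-t_h-t_{h'}.$$
The boundary circle on which $\xi_h$ is large is glued to the sheet $i(h)$. Let $x_j$ be the point $(\xi_h,\xi_{h'})=(t_h,t_{h'})$.

We obtain a holomorphic family of nodal curves $C_t$, with maps $f=y$ of degree $d_2$ such that $f(x_i)=y_i$. If all $t_h$ are nonzero, then $C_t$ is smooth of genus $g$.

For smooth $C_t$, the isomorphism class of $(C_t,x,f)$ determines $\mathcal P$ and $t$. Indeed, the branch points determine the black vertices, the white marked points label the sheets, and the branch points in $D_j$ together with $x_j$ determine $t_h$ and $t_{h'}$. There are no nontrivial automorphisms, and the complex conjugate of $C_t$ is $C_{\bar t}$. So $(C_t,x,f)$ is real if and only if $t$ is real.

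Let $c_h$ be the circle $\partial D_{j(h)}$ on the sheet $i(h)$, oriented counterclockwise. Let $\gamma_h$ be a path from $x_{i(h)}$ to $x_{j(h)}$ that follows a fixed route on the sheet and then enters the inserted annulus. The $c_h$ and $\gamma_h$ generate $H_1(C_t,\{x_1,\dots,x_n\})$.

**Lemma 3.5.** *If $\Delta$ is small enough, the following holds for all smooth $C_t$.*

1. *The periods $\alpha_h=\int_{c_h}\omega$ identify the holomorphic forms on $C_t$ with the complex flows. Moreover,*
$$I_h:=\int_{\gamma_h}\omega=\frac{\alpha_h}{2\pi i}\log t_h+G_h(t;\alpha),$$
*where $G_h$ is linear in $\alpha$ and holomorphic in $t$ near $\overline\Delta$.*

2. *Let $\alpha=2\pi iw$ for an integer flow $w$. Then $\exp I_h=t_h^{w_h}U_h(t;w)$, where $U_h=\exp G_h$ is real for real $t$. If $w_h$ is even, the sign of $U_h(0;w)$ is $(-1)^{\nu_h}$.*

3. *For such $\alpha$, we have $\|\omega\|^2=-2\pi\sum_hw_h\operatorname{Re}I_h$.*

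*Proof.* (1) This is the usual plumbing computation (cf. [Fay]). The sections of the relative dualizing sheaf form a vector bundle of rank $g$ on $\Delta$. At $t=0$ the periods along the $c_h$ identify its fiber with the space of flows, so they do so for all small $t$.

Near the node, the form is
$$\Big(\frac{\alpha_h}{2\pi i}+\sum_{l\ge1}\big(F_l(t)\xi_h^l+F_l'(t)\xi_{h'}^l\big)\Big)\frac{d\xi_h}{\xi_h}.$$
A primitive is
$$\frac{\alpha_h}{2\pi i}\log\xi_h+\sum_{l\ge1}\frac{F_l\xi_h^l-F_l'\xi_{h'}^l}{l}.$$
Evaluating it at $(t_h,t_{h'})$ gives the claim, since the rest of the path contributes a holomorphic function of $t$.

(2) For real $t$ the form $\omega$ is real, because its periods along the anti-invariant cycles $c_h$ are imaginary. The conjugate of $\gamma_h$ differs from $\gamma_h$ by a combination of these cycles. Hence $\exp I_h$ is real.

At $t=0$, the form on the sheet $i=i(h)$ is $\sum_{i(h')=i}w_{h'}\,dy/(y-y_{j(h')})$. With $j=j(h)$, this gives
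$$U_h(0;w)=(y_i-y_j)^{-w_h}\prod_{h'\ne h,\ i(h')=i}\Big(\frac{y_j-y_{j(h')}}{y_i-y_{j(h')}}\Big)^{w_{h'}},$$
and the sign can be read off.

(3) Cut each annulus along a circle through its marked point. On the piece containing $x_i$, the function $\operatorname{Re}\int_{x_i}\omega$ is single valued. Across the cut at a black vertex with edges $h,h'$, it jumps by the constant $\operatorname{Re}(I_h-I_{h'})$. Stokes' theorem gives the formula. ∎

**Lemma 3.6.** *There is $c>0$ with the following property. Let $\alpha$ be a nowhere zero complex flow, and put $M=\max|\alpha_h|/\min|\alpha_h|$. Define $\Phi$ by*
$$\Phi_h(t)=t_h\exp\Big(\frac{2\pi i}{\alpha_h}\big(G_h(t;\alpha)-G_h(0;\alpha)\big)\Big).$$
*Then $\Phi$ is injective on the polydisc of radius $c/M$, and the image of this polydisc contains the polydisc of radius $c/(2M)$. If $\alpha=2\pi iw$ with $w$ integral, then $\Phi$ commutes with complex conjugation.*

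*Proof.* We have $\Phi(0)=0$. On the polydisc of radius $c/M$, we have $\|D\Phi-\mathrm{Id}\|\lesssim M\max|t_h|\le c$. For small $c$, the contraction principle gives the first claim. The second follows from Lemma 3.5(2). ∎

### 3.3. Degenerations that separate the marked points

**Proposition 3.7.** *There is a constant $K$ such that every tuple $(C,x,f)$, with $C$ smooth of genus $g$, $\deg f=d_2$ and $f(x_i)=y_i$, is either $K$-close or isomorphic to $(C_t,x,f)$ for some pearl chain and some $t\in\Delta$.*

*Proof.* Suppose not. Then there is a sequence of tuples, none of the form $C_t$, in which the $l$-th tuple is not $l$-close. Passing to a subsequence, we may assume that it converges to a stable map $f_0:C_0\to\mathbb P^1$ with $f_0(x_i)=y_i$.

Suppose that two marked points lie on the same irreducible component of $C_0$. Join them by a path in the smooth locus, and cover the path by finitely many coordinate discs. These discs deform to the nearby curves. The mean value inequality then shows that the nearby curves are $K$-close for a fixed $K$, which is a contradiction. So the marked points lie on $n$ different components.

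Let $a\le d_2$ be the number of components that $f_0$ does not contract. Let $Z_1,\dots,Z_s$ be the maximal connected contracted subcurves. Since the $y_i$ are distinct, each $Z_l$ carries at most one marked point. Hence
$$n\le a+s.$$
Let $b_l$ be the number of points in which $Z_l$ meets the rest of the curve. Stability gives $p_a(Z_l)+b_l-1\ge1$.

Let $e\ge0$ be the sum of the geometric genera of the non-contracted components plus the number of nodes that lie on no $Z_l$. Then
$$g=e+\sum_l\big(p_a(Z_l)+b_l-1\big)-a+1\ \ge\ s-a+1\ \ge\ n-2a+1\ =\ g+2(d_2-a).$$
So equality holds throughout. There are $d_2$ disjoint components that map isomorphically to $\mathbb P^1$. Each of these components, and each $Z_l$, carries exactly one marked point. Finally, $p_a(Z_l)+b_l=2$ for all $l$.

If $p_a(Z_l)=b_l=1$, then a nearby smooth curve would contain a piece of genus one mapping properly to a disc with degree one. This is impossible. So each $Z_l$ is a rational curve with three special points. Its two nodes have the same image under $f_0$, so they lie on different components. Thus the dual graph of $C_0$ is a pearl chain.

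A nearby smooth map is a trivial covering outside the discs $D_j$ of the black vertices. Over $D_j$ it consists of $d_2-2$ trivial sheets and one annulus of degree two, which contains $x_j$. The two branch points of this annulus tend to $y_j$. So the annulus has equations $\xi\xi'=T$ and $y=y^*+\xi+\xi'$, with $T\to0$ and $y^*\to y_j$.

Let $(t_h,t_{h'})$ be the coordinates of $x_j$. Then $t_ht_{h'}=T$ and $t_h+t_{h'}=y_j-y^*$. So the curve is $C_t$ with $t\to0$, which is again a contradiction. ∎

## 4. Generating series and Feynman integrals

### 4.1. Real Feynman integrals

**Definition 4.1.** For $s=\pm1$, the *real propagators* are
$$P^{\mathrm{odd}}(X,q)=\sum_{w>0\text{ odd}}\Big(X^w+\sum_{k\ge1}(X^w+X^{-w})q^{wk}\Big),$$
$$P^{\mathrm{ev}}_s(X,q)=\sum_{w>0\text{ even}}\Big((1+s)X^w+\sum_{k\ge1}\big(1+s\operatorname{sgn}(\lambda)^k\big)(X^w+X^{-w})q^{wk}\Big).$$

Let $\mathcal P$ be a pearl chain. For an edge $h$ with ends $a<b$, put $X_h=X_a/X_b$. For a set $\mathcal O$ of edges, put $s_h(\mathcal O)=(-1)^{\nu_h}\operatorname{sgn}\rho_h$, where $\nu_h$ is computed with $\mathcal O$ as the set of odd edges. The *real Feynman integral* of $\mathcal P$ is
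$$I^{\mathbb R}_{\mathcal P}(q)=\sum_{\mathcal O}\operatorname{Coef}_{[X_1^0\cdots X_n^0]}\prod_{h\in\mathcal O}P^{\mathrm{odd}}(X_h,q)\prod_{h\notin\mathcal O}P^{\mathrm{ev}}_{s_h(\mathcal O)}(X_h,q).$$

**Proposition 4.2.** $\sum_dR^{\mathrm{pearl}}(d)\,q^d=\sum_{\mathcal P}I^{\mathbb R}_{\mathcal P}(q)$.

*Proof.* We use the bijection of [BBBM]. For an edge $h$ with ends $a<b$, put $\varphi_h=w_h$ if $a$ is white and $\varphi_h=-w_h$ otherwise. The inequality in Definition 3.2 says that $w_hk_h\ge0$, and that $k_h\ne0$ if $\varphi_h<0$.

So the allowed pairs $(w_h,k_h)$ correspond to the terms $X_h^{\varphi_h}q^{w_hk_h}$ of the propagators. The coefficients of these terms are the factors of the real multiplicity. A product of such terms is constant in the $X_i$ exactly when $w$ is a flow. ∎

### 4.2. The main theorem

**Theorem 4.3.** *Let $E$ be a real elliptic curve and let $(p_i,y_i)$ be a $d$-general real configuration. Then*
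$$R(d)=R^{\mathrm{pearl}}(d)+O\big(d^{\,m-3/2+\varepsilon}\big).$$
*The implied constant depends only on $g$, $d_2$, $\varepsilon$, $E$ and the $y_i$. Moreover, all but $O(d^{\,m-3/2+\varepsilon})$ of the real solutions have source $C_t$ for a pearl chain, with $|t_h|\lesssim|\lambda|^{\log^2d}$ for all $h$.*

By Proposition 4.2, this is Equation (1.1).

Before the proof we count the discrete data that will occur. Fix a pearl chain and a large constant $C$. For an integer flow $w$, write $W=\max|w_h|$. Call $(w,k)$ *admissible* if $\sum w_hk_h=d$ and, for all $h$,

- $|w_h|\le Cd$ and $|w_hk_h|\le Cd$;
- $\operatorname{sgn}(w_h)k_h\ge-C\sqrt d$ if $w_h\ne0$;
- $|k_h|\le C\sqrt d$ if $w_h=0$.

Call an admissible pair *long* if $w$ is nowhere zero, $W\le C\sqrt d$, and $\operatorname{sgn}(w_h)k_h\ge W\log^2d$ for all $h$. Every curled pearl chain is admissible. For $d\ge2$, every long pair is a curled pearl chain.

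**Lemma 4.4.** *For $d\geq 2$:*

1. *There are $O(d^{m-1})$ admissible pairs.*
2. *For $A\geq 1$, there are $O(d^{m-1}/A)$ admissible pairs with $w$ nowhere zero and $W>A$.*
3. *There are $O(d^{m-3/2}\log^2d)$ admissible pairs that are not long.*

*Proof.* There are $m/2\ge2$ black vertices. The two edges at a black vertex have weights $\pm w$ and carry two integers $k,k'$. The number of choices for $(w,k,k')$ is

- $\lesssim d$ if $w=0$;
- $\lesssim\sum_{w\ge1}(d/w)^2\lesssim d^2$ if $w\neq0$;
- $\lesssim d^2/A$ if $|w|>A$.

Single out a black vertex $j_0$ of nonzero weight. Its weight is determined by the other weights, through the flow condition at a white neighbour. One of its two integers is determined by the equation $\sum w_hk_h=d$. So $j_0$ contributes only $\lesssim d$ choices. This proves (1). It also proves (2), if we take $j_0$ different from a vertex of weight greater than $A$.

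For (3), there are three cases. If some weight is zero, we get $O(d^{m-2})$ pairs. If $w$ is nowhere zero and $W>C\sqrt d$, we get $O(d^{m-3/2})$ pairs by (2).

In the remaining case, some $k_h$ is confined to $\lesssim\sqrt d\log^2d$ values. Take $j_0=j(h)$, and let the degree determine the other integer at $j_0$. This gives $O(d^{m-3/2}\log^2d)$ pairs. ∎

*Proof of Theorem 4.3.* We may assume that $d$ is large. By Proposition 3.7 and Theorem 2.4(2), all but $O(d^{m-3/2+\varepsilon})$ real solutions have source $C_t$ for some pearl chain and some real $t\in\Delta$. We count these for a fixed pearl chain.

*Step 1: the equations.* Let $\zeta$ be the coordinate on $\mathbb C^*$, and put $\omega=\pi^*(d\zeta/\zeta)$. The periods of $\omega$ along the $c_h$ are imaginary and lie in the period lattice of $E$. So they equal $2\pi iw_h$ for an integer flow $w$. By Lemma 3.5(2), the point conditions give
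$$t_h^{w_h}U_h(t;w)=\rho_h\lambda^{k_h}\qquad\text{for all }h,\tag{4.1}$$
for some $k\in\mathbb Z^m$.

Conversely, let $t\in\Delta$ be a real solution of (4.1) with nonzero coordinates. The $c_h$ and $\gamma_h$ generate the relative homology, so $\pi=p_1\exp\int_{x_1}\omega$ is a real map to $E$ with $\pi(x_i)=p_i$.

We have $\|\omega\|^2=-2\pi\log|\lambda|\cdot\deg\pi$. The flow condition gives $\sum w_h\log|\rho_h|=0$. By Lemma 3.5(3), it follows that $\deg\pi=\sum w_hk_h$. So we have to count the real solutions $t$ of (4.1), summed over all $(w,k)$ with $\sum w_hk_h=d$.

*Step 2: only admissible pairs occur.* A neighbourhood of each circle $c_h$ is independent of $t$. Hence $W\lesssim\|\omega\|\lesssim\sqrt d$.

Put $\ell_h=\log|t_h|/\log|\lambda|>0$. Taking logarithms of absolute values in (4.1) gives
$$k_h=w_h\ell_h+O(W).\tag{4.2}$$
Therefore $\sum w_h^2\ell_h=d+O(W^2)\lesssim d$. Together with (4.2), this shows that $(w,k)$ is admissible once $C$ is large enough.

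*Step 3: each pair has boundedly many solutions.* On each orthant of $\Delta\cap\mathbb R^m$, the left side of (4.1) has constant sign. So if an orthant contains a solution, its solutions are exactly the zeros of the system
$$w_h\log|t_h|+\operatorname{Re}G_h(t;2\pi iw)=\log|\rho_h\lambda^{k_h}|.$$
These zero sets form a definable family, with $w$ and the right sides as real parameters. The ones in question are finite, because the configuration is $d$-general. By (O1) their cardinality is bounded.

By Lemma 4.4(3), the pairs that are not long therefore contribute $O(d^{m-3/2}\log^2d)$ real solutions.

*Step 4: long pairs.* Let $(w,k)$ be long. By (4.2), every solution has $\ell_h\ge\log^2d-O(1)$, so $|t_h|\lesssim|\lambda|^{\log^2d}$. This is much smaller than $1/W$, so Lemma 3.6 applies. In the coordinates $\Phi_h$, the system (4.1) becomes
$$\Phi_h^{\,w_h}=\rho_h\lambda^{k_h}/U_h(0;w).$$
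All roots of this system also have size $O(|\lambda|^{\log^2d})$, so they lie in the polydisc of radius $c/(2M)$ from Lemma 3.6. Since $\Phi$ commutes with conjugation, real roots correspond bijectively to real solutions $t$.

If $w_h$ is odd, the $h$-th equation has one real root. If $w_h$ is even, it has $1+(-1)^{\nu_h}\operatorname{sgn}(\rho_h\lambda^{k_h})$ real roots, by Lemma 3.5(2). So a long pair contributes exactly its real multiplicity.

Real multiplicities are at most $2^m$. By Lemma 4.4(3), the sum of the real multiplicities of the long pairs is $R^{\mathrm{pearl}}(d)+O(d^{m-3/2}\log^2d)$. This completes the proof. ∎

## 5. Asymptotics

In this section the configuration is fixed and very general.

### 5.1. The leading term

If $\lambda>0$, the real multiplicity depends only on $\mathcal P$ and $w$.

**Corollary 5.1.** *Suppose that $E(\mathbb R)$ has two components. Then $R(d)=(c(d)+o(1))\,d^{m-1}$, where*
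$$c(d)=\frac1{(m-1)!}\sum_{\mathcal P}\ \sum_{w:\ \gcd(w)\mid d}\frac{\gcd(w)\operatorname{mult}_{\mathbb R}(\mathcal P,w)}{\prod_h|w_h|}$$
*and $w$ runs over the nowhere zero integer flows. The number $c(d)$ depends on the configuration only through the order of the $y_i$ and the signs of the $p_i$.*

*Proof.* Fix $w$. The number of allowed $k$ is zero unless $\gcd(w)$ divides $d$. In that case it is
$$\frac{\gcd(w)\,d^{m-1}}{(m-1)!\prod_h|w_h|}+O_w(d^{m-2}).$$
By Lemma 4.4(2), the flows with $W>A$ contribute $O(d^{m-1}/A)$ to $R^{\mathrm{pearl}}(d)$. The same lemma, applied for suitable $d\to\infty$, shows that their contribution to $c(d)$ is $O(1/A)$. Now let $A\to\infty$ and apply Theorem 4.3. ∎

### 5.2. Existence of real curves

Call the configuration *exceptional* if $d_2=2$, $g$ is even, $\lambda>0$, and the sign of $p_i$ changes $n-1$ times as $y_i$ runs once around $\mathbb P^1(\mathbb R)$. Since $n=g+3$ is odd in this case, $n-1$ is the largest possible number of changes.

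**Corollary 5.2.** *If the configuration is exceptional, then $R(d)=0$ for all $d$. Otherwise $d^{m-1}\lesssim R(d)\lesssim d^{m-1}$ for all large $d$.*

*Proof.* The upper bound follows from Theorem 4.3 and Lemma 4.4(1).

For the lower bound, it suffices to find a flow that has an edge of weight $\pm1$ and whose real multiplicity is positive, possibly after fixing the parities of the $k_h$ on the even edges. The other $k_h$ can then be chosen in $\gtrsim d$ ways each, and the edge of weight $\pm1$ adjusts the degree. We regard the black vertices as edges joining white vertices.

*If $g$ is odd,* take a cycle of length $d_2$ and add $g-1$ edges parallel to one of its edges. *If $g$ is even and $d_2\ge3$,* take a cycle of length $d_2-1$ and join the last white vertex to one of its vertices by $g$ parallel edges. In both cases all valences are even. So there is a flow with all weights $\pm1$, and its real multiplicity is $1$.

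*If $d_2=2$ and $g$ is even,* give one black vertex the weight $2$ and the others weights $\pm1$. If $\lambda<0$, suitable parities of the $k_h$ make the multiplicity $4$.

Let $\lambda>0$, and suppose that the configuration is not exceptional. List the points by increasing $y_i$. At least two pairs of consecutive points have equal signs of $p$. Choose two such pairs, in positions $(a,a+1)$ and $(b-1,b)$ with $a+1\le b-1$, with no further such pair between them. Take the points in positions $a$ and $b$ as the white vertices, and the point in position $a+1$ as the black vertex of weight $2$. Both signs in Definition 3.3 are then positive, so the multiplicity is $4$.

Finally, suppose that an exceptional configuration has a real solution. Each component of $C(\mathbb R)$ maps to a single component of $E(\mathbb R)$.

If $f$ has real branch points, the components of $C(\mathbb R)$ map onto disjoint arcs of $\mathbb P^1(\mathbb R)$. The $g+2$ sign changes then require at least $g+2$ components, which contradicts Harnack's bound. If $f$ has no real branch point, then $C(\mathbb R)$ is connected because $g$ is even. So all $p_i$ have the same sign, which is again a contradiction. ∎

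### 5.3. Comparison with the complex count

**Proposition 5.3.** *For all large $d$, we have $N(d)\gtrsim d^{\,m+g-1}$.*

*Proof.* Write $E=\mathbb C/\Lambda$, and choose lifts $\tilde p_i\in\mathbb C$ of the $p_i$. Put $\det(\alpha,l)=\operatorname{Im}(\bar\alpha l)/\operatorname{area}(E)$. Fix a pearl chain without bridges, a nowhere zero integer flow $w$ on it, and an edge $h_1$ outside a spanning tree. Let $\eta>0$ be small.

Consider the $\Lambda$-valued flows $\alpha$ such that $\alpha_{h_1}$ is primitive and
$$|\alpha_h-\eta\sqrt d\,w_h|\le\tfrac12\eta\sqrt d\quad\text{for all }h.$$
There are $\gtrsim_\eta d^g$ of them. Their ratios $M$ in Lemma 3.6 are bounded independently of $\eta$.

For each $h$, choose $l_h\in\Lambda/\mathbb Z\alpha_h$ with $\det(\alpha_h,l_h)\ge d/(2m)$, and put $z_h=\tilde p_{j(h)}-\tilde p_{i(h)}+l_h$. Then $\operatorname{Im}(z_h/\alpha_h)\gtrsim\eta^{-2}$ for large $d$. So, for small $\eta$, Lemma 3.6 provides $t\in\Delta$ with
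$$\Phi_h(t)=\exp\Big(\frac{2\pi i}{\alpha_h}\big(z_h-G_h(0;\alpha)\big)\Big),\qquad\text{that is,}\qquad I_h\equiv z_h\pmod{\alpha_h}.$$
The map $\pi=\tilde p_1+\int_{x_1}\omega$ then defines a solution. Different choices of $(\alpha,l)$ give different solutions.

Apply Riemann's bilinear relation to the circles $c_h$ and to the cycles formed by the paths $\gamma_h$. It gives
$$\deg\pi=\sum_h\det(\alpha_h,l_h)+Q(\alpha).$$
Here $Q(\alpha)$ is a fixed integer combination of the numbers $\det(\alpha_h,\alpha_{h'})$, which accounts for the intersections of the cycles formed by the paths. The lifts $\tilde p_i$ cancel by the flow condition. In particular, $Q(\alpha)$ is an integer of size $O(\eta^2d)$.

For each $h\ne h_1$, there are $\gtrsim d$ classes $l_h$ with $d/(2m)\le\det(\alpha_h,l_h)\le d/m$. Since $\alpha_{h_1}$ is primitive, we can then choose $l_{h_1}$ so that $\deg\pi=d$. For small $\eta$, this choice also satisfies $\det(\alpha_{h_1},l_{h_1})\ge d/(2m)$. We obtain $\gtrsim d^g\cdot d^{m-1}$ solutions. ∎

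**Corollary 5.4.** *For a fixed very general real configuration, $R(d)/N(d)=O(d^{-g})$. For a fixed $E$, we have $R(d)/N(d)=O(d^{-g+\varepsilon})$ uniformly over all $d$-general real configurations. In particular, for large $d$ no choice of general real points makes all the curves real.*

*Proof.* The number $N(d)$ is the same for all $d$-general configurations. Combine Proposition 5.3 with Corollary 5.2 and with Theorem 2.4(1). ∎

**Example 5.5.** Let $g=1$ and $d_2=2$, so that $n=m=4$. A solution consists of one of the $\sigma(d)$ isogenies of degree $d$, one of the $d^3$ choices of lifts of $p_2,p_3,p_4$, and one of the two maps of degree two with four prescribed values. So $N(d)=2\sigma(d)d^3$.

Suppose that $\lambda>0$ and that all $p_i$ are positive. There are six pearl chains, and each is a cycle of length four. Each carries two flows of every absolute weight $w\geq 1$. The real multiplicity is $1$ for odd $w$ and $16$ for even $w$. Corollary 5.1 gives
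$$R(d)=\Big(2\sum_{w\mid d,\ w\text{ odd}}w^{-3}+32\sum_{w\mid d,\ w\text{ even}}w^{-3}+o(1)\Big)d^3.$$
For large prime $d$, about $2d^3$ of the $2(d+1)d^3$ curves are real.
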